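\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[unicode]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{theoremalph}{Theorem}
\renewcommand{\thetheoremalph}{\Alph{theoremalph}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\e}{\varepsilon}
\newcommand{\I}{\mathrm{i}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\renewcommand{\O}{\mathcal{O}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\rem}{rem}
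\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\artanh}{artanh}

\title{Convergence of generalized pentagram maps to the KdV flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
One step of the pentagram map, or of its generalizations to $\RP^d$, is known to agree to leading order with the $(2,d+1)$-KdV flow. We determine when the same is true of orbits, which must be followed for about $n^2$ steps if an inscribed $n$-gon is to cover a fixed interval of time. Convergence is shown to be equivalent to the power boundedness of one explicit $d\times d$ matrix function, and an eigenvalue outside the unit circle destroys the limit for generic smooth curves. We then settle the question for the integrable long-diagonal maps and their inverses. The classical, short-diagonal and dented maps converge, but in each dimension $d\geq3$ all except finitely many long-diagonal maps diverge.
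\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

R.~Schwartz's pentagram map~\cite{S92} replaces a plane polygon by the polygon cut out by its shortest diagonals. Ovsienko, Schwartz and Tabachnikov~\cite{OST} established its integrability and identified the Boussinesq equation as its continuous limit. In $\RP^d$ this role passes to the $(2,d+1)$-KdV equation. Khesin and Soloviev obtained it from the short-diagonal and dented maps~\cite{KS13,KS16}. Izosimov and Khesin~\cite{IK} obtained it from the long-diagonal maps, which together with their inverses and restrictions contain all the integrable cases known before. Nackan and Speciel~\cite{NS} replaced the envelope construction used in these works by the map itself, and found the same equation for all centralized $\chi$-pentagram maps with a nonzero second-order term. Certain other KdV equations were realized by Mar\'\i~Beffa~\cite{MB}.

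All of these results describe a \emph{single step}: a curve sampled with spacing $\e=2\pi/n$ moves by about $\e^2$ times the KdV vector field. To follow the flow for a fixed time one needs about $n^2$ steps, and the expansion of one step does not control how errors grow along the way. In this paper we ask whether the orbits converge. Unlike the formal limit, the answer depends strongly on the map.

We work with \emph{pentagram-type maps}, meaning arbitrary local, projectively natural constructions on polygons (Definition~\ref{def:map}). Each has two constants, a drift $\beta$ and a time scale $\alpha$. We also attach to it a $d\times d$ \emph{amplification matrix} $M(\zeta)$, $|\zeta|=1$, by linearizing at equally spaced points of the rational normal curve. The map is called \emph{stable} if the powers of $M(\zeta)$ are uniformly bounded.

\begin{theoremalph}[=\,Theorems~\ref{thm:equiv} and~\ref{thm:orbits}]\label{thm:A}
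Let $T$ be a stable pentagram-type map, let $\gamma(x,t)$ be a smooth curve evolving by the $(2,d+1)$-KdV flow, and let $v_i=\gamma(i\e,0)$. Then
\[
T^k(v)_i=\gamma\big((i+\beta k)\e,\ \alpha k\e^2\big)+\O(\e)
\]
on any compact time interval on which the solution is smooth, and the projective invariants of $T^k(v)$ converge at the same rate. Conversely, stability is necessary for convergence to hold for all sequences of polygons approximating the initial curve.
\end{theoremalph}

If some $M(\zeta)$ has an eigenvalue of modulus greater than one, we call the map \emph{exponentially unstable}. In that case even polygons inscribed exactly in a smooth curve fail to follow the flow.

\begin{theoremalph}[=\,Theorem~\ref{thm:diverge}]\label{thm:B}
Let $T$ be exponentially unstable. For a generic smooth curve with any prescribed monodromy, and for infinitely many $n$, the discrete KdV fields of the inscribed $n$-gon reach size at least $\mathrm{const}\cdot n^2$ within $(\log n)^2$ steps.
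\end{theoremalph}

Our third result decides between these alternatives for the long-diagonal maps. Such a map intersects the two subspaces spanned by the vertices $v_{i+j}$ with $j\in J_+$ and with $j\in J_-$. Here $J_\pm$ are disjoint arithmetic progressions with a common difference $m$, each with at least two terms and with $d+2$ terms in total. Put
\[
b=\min J_--\min J_+,\qquad b'=\max J_--\max J_+ .
\]
We always assume $\gcd(m,b)=1$, since otherwise the map acts separately on several subpolygons.

\begin{theoremalph}[=\,Theorem~\ref{thm:class} and Corollary~\ref{cor:inverse}]\label{thm:C}
A long-diagonal map is stable in exactly the following cases:
\begin{enumerate}[(a)]
\item $m=1$ and $J_+\cup J_-$ consists of consecutive integers;
\item $m=2$ and $|b|,|b'|\leq3$;
\item $d=2$ and $|b|=m\pm1$.
\end{enumerate}
All the others are exponentially unstable. The same classification holds for the inverse maps.
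\end{theoremalph}

Case (a) consists of the dual dented maps, whose inverses are the dented maps. Case (b) contains the classical pentagram map and the short-diagonal map in every dimension. Case (c) consists of Schwartz's bird maps $\Delta_k$~\cite{Sbirds} and their inverses. Thus the pentagram map does converge to the Boussinesq flow, while its neighbour built from the diagonals $v_iv_{i+3}$, which is also integrable and has the same formal limit, does not. For $d\geq4$, exactly $d+3$ long-diagonal maps are stable, up to a shift of indices. In Section~\ref{sec:examples} we also show that the projective heat map converges, and that the integer discretization of the $(3,4)$-KdV equation from~\cite{MB} diverges.

Theorem~\ref{thm:A} is modelled on the Lax--Richtmyer equivalence theorem~\cite{LR} and its nonlinear versions~\cite{Spijker,Strang}. Strang's theorem requires stability of a variable-coefficient linearization along the solution. Here one constant-coefficient test suffices for all curves. The reason is that a parametrized projective curve has no differential invariant of weight one, and this makes every pentagram-type map semilinear in suitable norms. The proof of Theorem~\ref{thm:C} starts from the refactorization relation of~\cite{Iz,IK} and reduces stability to the real-rootedness of a family of polynomials built from Pad\'e approximants.

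\section{Background and notation}

Throughout, $d\geq2$, $N=d+1$ and $\e=2\pi/n$. We write $S$ for the shift $(Sf)_i=f_{i+1}$, put $\Delta=S-1$, and denote $\sqrt{-1}$ by $\I$.

\subsection{Pentagram-type maps}

A \emph{polygon} is a sequence $v\colon\Z\to\RP^d$. It is a \emph{twisted $n$-gon} if one projective transformation takes $v_i$ to $v_{i+n}$ for all $i$. Regard $\R^N$ as the dual of the space $\Pi$ of polynomials of degree at most $d$, and let $V_i^\circ\in\R^N$ be evaluation at $x=i$. The points $v_i^\circ=[V_i^\circ]$ form the \emph{flat polygon}.

\begin{definition}\label{def:map}
A \emph{pentagram-type map} has the form $T(v)_i=F(v_{i-\ell},\dots,v_{i+\ell})$, where $F$ is a projectively equivariant rational map defined over $\mathbb Q$. We require that $F$ be regular at $(v^\circ_{-\ell},\dots,v^\circ_\ell)$, and that its value there be represented by a functional $W$ on $\Pi$ with $W(1)=1$. We set
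\[
\beta=W(x),\qquad \alpha=\tfrac12W\big((x-\beta)^2\big).
\]
Following~\cite{NS}, we call $T$ \emph{centralized} if $\beta=0$.
\end{definition}

\begin{example}\label{ex:chi}
A $\chi$-pentagram map~\cite{NS} with integer parameters is given by a finite collection $\chi$ of finite subsets of $\Z$, and $T(v)_i=\bigcap_{I\in\chi}\spn(v_{i+j}:j\in I)$, where the codimensions add up to $d$. It is of pentagram type whenever, for the flat polygon, these subspaces meet in a single point $[W]$ with $W(1)\neq0$.

This holds for all the maps $T_{I,J}$ of~\cite{KS16}, where $\chi$ consists of $d$ translates of one $d$-element set. Indeed, the hyperplanes are then cut out by $d$ translates of a polynomial of degree $d$, and by the Vandermonde determinant these form a basis of $\Pi$ together with $1$.
\end{example}

By equivariance, $T(v^\circ)$ has the lift $G_0(\Delta)V^\circ$, where
\[
G_0=\sum_{l=0}^d W\Big(\tbinom xl\Big)\Delta^l=1+\beta\Delta+\Big(\alpha+\tbinom\beta2\Big)\Delta^2+\cdots .
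\]
Since $G_0$ acts invertibly on $\Pi$, the polygon $T(v^\circ)$ is a projective image of $v^\circ$. It follows that pentagram-type maps can be composed, that their polynomials $G_0$ multiply modulo $\Delta^N$, and that $\alpha$ and $\beta$ are additive. As $\beta$ is rational, some map $S^{-p}T^q$ with $q\geq1$ is centralized.

\subsection{The \texorpdfstring{$(2,d+1)$}{(2,d+1)}-KdV equation}

By a \emph{curve} we mean a smooth map $\gamma\colon\R\to\RP^d$ having a lift $\Gamma$ whose Wronskian is a nonzero constant, and such that $\Gamma(x+2\pi)=\mathsf M\,\Gamma(x)$ for a fixed matrix $\mathsf M$, the monodromy. The lift is annihilated by an operator
\[
L=\partial^N+u_2\partial^{N-2}+\dots+u_N
\]
with $2\pi$-periodic coefficients. We index these by weight, so our $u_j$ is $u_{N-j}$ in~\cite{NS}. With $Q_2=\partial^2+\frac2Nu_2$, the \emph{$(2,d+1)$-KdV equation} is
\begin{equation}\label{eq:kdv}
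\partial_tL=[Q_2,L].
\end{equation}
It is the compatibility condition for $L\Gamma=0$ and the curve flow $\partial_t\Gamma=Q_2\Gamma$. In terms of the frame $\Psi=(\Gamma,\Gamma',\dots,\Gamma^{(d)})^\top$, these two equations read
\begin{equation}\label{eq:lax}
\partial_x\Psi=\mathcal U\Psi,\qquad \partial_t\Psi=\mathcal V\Psi,
\end{equation}
where the rows of $\mathcal U$ and $\mathcal V$ are the remainders of $\partial^{l+1}$ and $\partial^lQ_2$ modulo $L$, for $0\leq l\leq d$.

\begin{lemma}\label{lem:M0}
On modes $u_j=\hat u_je^{zx}$, the linearization of \eqref{eq:kdv} at $u=0$ has the form $\partial_t\hat u_j=\sum_l(M_0)_{jl}\,z^{j-l+2}\,\hat u_l$, where the constant matrix $M_0$ has distinct, purely imaginary eigenvalues.
\end{lemma}

\begin{proof}
The form follows from homogeneity, so take $z=1$. A perturbation $e^xC(\partial)$ of $\partial^N$ evolves by
\[
\partial_tC(X)=(2X+1)C(X)-\tfrac2N\hat u_2\big((X+1)^N-X^N\big).
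\]
Thus $M_0$ is multiplication by $2X+1$ modulo $(X+1)^N-X^N$. Its eigenvalues are $(\omega+1)/(\omega-1)$, where $\omega^N=1$ and $\omega\neq1$.
\end{proof}

\section{Continuous limits of orbits}

In this section $T$ is an arbitrary pentagram-type map. No integrability is assumed.

\subsection{Kinematics: Coordinates and weights}

Suppose that a lift of a polygon satisfies $V_{i+N}=c_iV_{i+d}+\dots$, where the dots involve $V_i,\dots,V_{i+d-1}$ and $c_i\neq0$. Replacing $V$ by $hV$ multiplies $c_i$ by $h_{i+N}/h_{i+d}$. So there is a \emph{normalized lift}, unique up to a constant factor, with $c_i\equiv N$. Equivalently,
\begin{equation}\label{eq:D}
DV=0,\qquad D=\Delta^N+y_2\Delta^{N-2}+\dots+y_N .
\end{equation}
Each $y_j(i)$ is a rational function of the vertices near $v_i$. Conversely, every uniformly small sequence $y$ determines a polygon up to projective equivalence. Twisted $n$-gons correspond to $n$-periodic $y$, and the flat polygon to $y=0$. We call $U_j=\e^{-j}y_j$ the \emph{discrete KdV fields} of a twisted $n$-gon. The name is justified by the following variant of~\cite[Section~3.1]{NS}.

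\begin{lemma}\label{lem:sample}
For the inscribed polygon $v_i=\gamma(i\e)$ we have $U_j(i)=u_j(i\e)+\e\,r_j(i\e,\e)$, where $r_j(x,\e)$ is smooth near $\e=0$ and periodic in $x$.
\end{lemma}

\begin{proof}
Let $\Delta$ act on functions of $x$ with step $\e$. Then $\e^{-l}\Delta^l\Gamma$ is smooth in $(x,\e)$ and equals $\Gamma^{(l)}$ at $\e=0$. By Cramer's rule,
\begin{equation}\label{eq:raw}
\Big(\Delta^N+\sum_{j=1}^Nb_j\Delta^{N-j}\Big)\Gamma=0,\qquad b_j=\e^j\big(u_j+\O(\e)\big),
\end{equation}
where $u_1=0$ and the remainders are smooth and periodic. Here $c=N-b_1$, so the normalizing factor satisfies $Sh/h=1+\O(\e^2)$. Conjugation by $h$ therefore changes the coefficients of $\e^{-1}\Delta$ by smooth terms of order $\e$.
\end{proof}

Let $\A$ be the algebra of germs at $y=0$ of analytic functions of finitely many variables $y_j(i)$. Let $\A_w$ consist of the germs that are $\O(\e^w)$ on $y_j(i)=\e^ju_j(x+i\e)$ for every smooth $u$. The coefficient of $\e^w$ is a differential polynomial in $u$, which we call the \emph{symbol}.

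Concretely, a germ depending on the sites $|i|\leq\ell$ is a power series in the variables $\Delta^ly_j(-\ell)$, $0\leq l\leq2\ell$. Give such a variable the \emph{weight} $j+l$. Since the jet of $u$ is arbitrary, the germ lies in $\A_w$ exactly when all its monomials have weight at least $w$. We have $\Delta\A_w\subset\A_{w+1}$, and $\Delta$ acts on symbols as $\partial$. Note that every germ vanishing at $0$ already lies in $\A_2$.

Difference operators are filtered by $\D_w=\sum_l\A_{w-l}\Delta^l$. The rule $\Delta\circ f=f\Delta+(\Delta f)(1+\Delta)$ shows that $\D_w\D_{w'}\subset\D_{w+w'}$ and that symbols multiply as differential operators. The operator $D\in\D_N$ is monic with symbol $L$. Hence the remainder $\rem X$ of $X$ modulo left multiples of $D$, an operator of order at most $d$, lies in $\D_w$ if $X$ does, and its symbol is the remainder modulo $L$.

\begin{prop}\label{prop:weights}
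In the coordinates $y$ the map $T$ is given by germs $\Phi_j\in\A$ with $\Phi_j-y_j\in\A_{j+1}$. If $T$ is centralized, then:
\begin{enumerate}[(i)]
\item $\Phi_j-y_j\in\A_{j+2}$, and its symbol is the coefficient of $\partial^{N-j}$ in $\alpha[Q_2,L]$;
\item the normalized lift $V'$ of $T(v)$ can be scaled so that $\Delta^lV'_0=\big((\Delta^l+Y_l)V\big)_0$ for all $l$, where $Y_l\in\D_{l+2}$ has symbol $\alpha\,\partial^lQ_2$.
\end{enumerate}
\end{prop}

The formula for the symbol is the formal continuous limit, cf.~\cite[Theorem~C]{NS}. What we need in addition is the lower bound on the weight of every monomial.

\begin{proof}
Put $a=2$ if $T$ is centralized and $a=1$ otherwise. In the basis $V_0,\Delta V_0,\dots,\Delta^dV_0$, the nearby vertices are analytic functions of $y$. So $T(v)$ has a lift $GV$ with $G=1+\sum_{l=1}^dg_l\Delta^l$ and $g_l\in\A$, and $G=G_0$ at $y=0$. Since $g_l-g_l(0)\in\A_2$, we have $G-1\in\D_a$, with symbol $\alpha\partial^2$ when $a=2$.

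The $\A$-linear map $X\mapsto\rem(XG)$ on operators of order at most $d$ is unipotent at $y=0$, hence invertible. It differs from the identity by a map that raises weights. Thus there is a unique $X$ with $\rem(XG)=\rem[G,D]$, and $X\in\D_{N+a}$. The monic operator $D+X$ annihilates $GV$. When $a=2$, the symbol of $X$ is $\alpha[\partial^2,L]=2\alpha u_2'\,\partial^{d}+\cdots$.

Let $x_1\in\A_{a+1}$ be the coefficient of $\Delta^d$ in $X$. The normalized lift is $V'=hGV$, where $Sh/h=1+\eta$ and $1+S^d\eta=N/(N-x_1)$. So $\eta\in\A_{a+1}$, with symbol $\frac{2\alpha}Nu_2'$ when $a=2$. The new operator \eqref{eq:D} is $D'=(S^Nh)(D+X)h^{-1}$. Now
\[
h\Delta h^{-1}\in\Delta-\eta+\D_{a+2},\qquad (S^Nh)/h\in1+\A_{a+1}.
\]
Therefore $D'-D\in\D_{N+a}$, and for $a=2$ its symbol is $\alpha[\partial^2,L]+[\frac{2\alpha}Nu_2,L]=\alpha[Q_2,L]$.

For (ii), use $\Delta^lV'=h(\Delta+\eta S)^lGV$ and choose $h_0=1+\frac{2\alpha}Ny_2(0)$. The symbol of $Y_l$ is then $\frac{2\alpha}Nu_2\partial^l+[\partial^l,\frac{2\alpha}Nu_2]+\alpha\partial^{l+2}=\alpha\,\partial^lQ_2$.
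\end{proof}

\subsection{The amplification matrix}

The linear part of $\Phi$ is $y\mapsto\widehat M(S)y$, where $\widehat M$ is a matrix of Laurent polynomials with rows and columns indexed by $2,\dots,N$.

\begin{definition}
The \emph{amplification matrix} of $T$ is $M_{jl}(\zeta)=(\zeta-1)^{l-j}\widehat M_{jl}(\zeta)$. The map $T$ is \emph{stable} if
\[
\sup\{\|M(\zeta)^k\|:k\geq0,\ |\zeta|=1\}<\infty,
\]
and \emph{exponentially unstable} if some $M(\zeta)$ with $|\zeta|=1$ has spectral radius greater than $1$.
\end{definition}

By Proposition~\ref{prop:weights}, $M$ is again a Laurent polynomial, $M(1)=I$, and $\widehat M(1)$ is unipotent. In particular, both properties are unchanged when $T$ is replaced by $S^{-p}T^q$. For centralized $T$ the same proposition gives
\begin{equation}\label{eq:low}
M(\zeta)=I+\alpha(\zeta-1)^2M_0+\O\big((\zeta-1)^3\big).
\end{equation}
The next two lemmas will let us test stability without computing $\Phi$.

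\begin{lemma}\label{lem:low}
Suppose that $\alpha\neq0$. Then $M(\zeta)$ has distinct eigenvalues for all but finitely many $\zeta$. If the powers of $M(\zeta)$ are bounded locally uniformly on $\{|\zeta|=1,\ \zeta\neq1\}$, then $T$ is stable.
\end{lemma}

\begin{proof}
Apply \eqref{eq:low} to the centralized map $S^{-p}T^q$. By Lemma~\ref{lem:M0}, for $\zeta\neq1$ near $1$ the matrix $\zeta^{-p}M(\zeta)^q$ has distinct eigenvalues and uniformly bounded spectral projections. Hence so does $M(\zeta)$. Its discriminant is thus a nonzero Laurent polynomial. Under the second hypothesis all eigenvalues have modulus at most $1$, so the powers are also bounded near $\zeta=1$.
\end{proof}

\begin{lemma}\label{lem:bloch}
For $\zeta\neq1$ and $A\in\CC[\mu]/(\mu-1)^N$, the first-order perturbation $V_i^\circ+\zeta^iA(S)V_i^\circ$ of the flat polygon has $y(i)=\zeta^i\hat y$. The map $A\mapsto\hat y$ induces an isomorphism from the space of such $A$ modulo constants onto $\CC^d$, continuous in $\zeta$.
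\end{lemma}

\begin{proof}
Shifting the index multiplies the perturbation by $\zeta$, up to a projective transformation. So $y$ and $\Delta h$ are multiples of $\zeta^i$, where $h$ is the normalizing factor, and we may take $h_i=1+a_0\zeta^i$. A constant $A$ only rescales the lift. If $\hat y=0$, then $\Delta^N$ annihilates $\zeta^i(A(S)+a_0)V_i^\circ$. This sequence is both a polynomial in $i$ and $\zeta^i$ times a polynomial, so $A=-a_0$. Both spaces have dimension $d$.
\end{proof}

\subsection{Dynamics: Convergence of stable maps}

Write an $n$-periodic sequence as $f(i)=\sum_\kappa\hat f(\kappa)e^{\I\kappa i\e}$, with $-n/2<\kappa\leq n/2$, and put $\langle\kappa\rangle=1+|\kappa|$. For $s\geq0$ define
\[
\|U\|_s=\sum_{j=2}^N\sum_\kappa\langle\kappa\rangle^{s+N-j}\,|\widehat U_j(\kappa)| .
\]
Thus a field of higher weight is measured with fewer derivatives. A function on the circle is identified with its samples at the points $i\e$; for smooth functions these norms are bounded uniformly in $n$. We write $U^k$ for the fields of the $k$th iterate of a polygon.

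\begin{theorem}\label{thm:equiv}
Let $T$ be centralized, and fix $s\geq0$ and $\tau>0$. The following are equivalent.
\begin{enumerate}[(i)]
\item $T$ is stable.
\item Let $u$ be a smooth solution of \eqref{eq:kdv} for $t$ between $0$ and $\alpha\tau$. For every sequence of twisted $n$-gons with $\|U^0-u(\cdot,0)\|_s\to0$, the first $\tau\e^{-2}$ iterates are defined for large $n$, and $\max_{k\leq\tau\e^{-2}}\|U^k-u(\cdot,\alpha k\e^2)\|_s\to0$.
\end{enumerate}
In this case the maximum in (ii) is at most $C\big(\e+\|U^0-u(\cdot,0)\|_s\big)$ for large $n$.
\end{theorem}

\begin{theorem}\label{thm:orbits}
Let $T$ be stable, not necessarily centralized. Let $\gamma(x,t)$ be a smooth solution of the curve flow for $t$ between $0$ and $\alpha\tau$, and let $v_i=\gamma(i\e,0)$. For large $n$ the iterates $T^k(v)$, $0\leq k\leq\tau\e^{-2}$, are defined. With $x=(i+\beta k)\e$ and $t=\alpha k\e^2$, they satisfy
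\[
\operatorname{dist}\big(T^k(v)_i,\gamma(x,t)\big)\leq C\e,\qquad |U_j^k(i)-u_j(x,t)|\leq C\e\qquad\text{for }|x|\leq2\pi .
\]
\end{theorem}

In terms of the fields, write $T$ as $U\mapsto\mathcal MU+\mathcal N(U)$, where $\mathcal M$ is the linear part. The key point is that $\mathcal N$ has the size of one time step and loses no derivatives.

\begin{lemma}\label{lem:nonlinear}
Let $T$ be centralized. For all $s,R$ there is $C$ such that, for large $n$, the map $\mathcal N$ is defined on the ball $\|U\|_s\leq R$ and satisfies $\|\mathcal N(U)-\mathcal N(U')\|_s\leq C\e^2\|U-U'\|_s$ there.
\end{lemma}

\begin{proof}
Consider a monomial of $\Phi_j$ of degree $r\geq2$ in the variables $\Delta^ly_{j'}(-\ell)$. Let its factors have weights $w_1,\dots,w_r\geq2$, and let $w$ be their sum. By Proposition~\ref{prop:weights}, $w\geq j+2$. We bound $\e^{-j}$ times this monomial as an $r$-linear map of the fields. As the norms are weighted $\ell^1$ norms, it suffices to take each argument to be a single Fourier mode of norm one.

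Let the frequencies be $\kappa_1,\dots,\kappa_r$, with $|\kappa_1|$ the largest, and put $x_a=\e\langle\kappa_a\rangle\in[\e,2\pi]$. The $a$th factor has amplitude at most $x_a^{w_a}\langle\kappa_a\rangle^{-s-N}$. For $a\geq2$ this is at most $\e^2x_a^{w_a-2}\leq\e^2x_1^{w_a-2}$. The product has a frequency $\kappa$ with $\langle\kappa\rangle\leq r\langle\kappa_1\rangle$, so it enters the norm with the weight
\[
\e^{-j}\langle\kappa\rangle^{s+N-j}\leq r^{s+N}x_1^{-j}\langle\kappa_1\rangle^{s+N}.
\]
The norm of the $r$-linear map is therefore at most the supremum over $x_1\in[\e,2\pi]$ of
\begin{equation}\label{eq:multi}
r^{s+N}\e^{2r-2}x_1^{\,w-j-2r+2}\leq r^{s+N}\max\big\{(2\pi)^w\e^{2r-2},\ \e^{w-j}\big\}.
\end{equation}
Both exponents of $\e$ are at least $\max(2,2r-N)$, and $w=\O(r)$. By analyticity, the absolute values of the coefficients of degree $r$ sum to at most $C^r$. So the part of $\mathcal N$ of degree $r$ has multilinear norm at most $C^r\e^{\max(2,2r-N)}$. Summing over $r\geq2$ proves the lemma.
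\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:equiv}]
On a mode $\kappa\neq0$, put $\zeta=e^{\I\kappa\e}$ and $\hat y_j=(\zeta-1)^jq_j$. Then $\mathcal M$ acts on $q$ by $M(\zeta)$. Since $|\zeta-1|$ is comparable to $\e\langle\kappa\rangle$, the norm of the mode is comparable to $\langle\kappa\rangle^{s+N}|q|$, uniformly in $n$ and $\kappa$. On the mode $\kappa=0$, the matrix of $\mathcal M$ has entries $\e^{l-j}\widehat M_{jl}(1)=\delta_{jl}+\O(\e^2)$, by \eqref{eq:low}.

Assume (i). Then $\|\mathcal M^k\|\leq K$ for $k\leq\tau\e^{-2}$, with $K$ independent of $n$. Let $\bar U^k=u(\cdot,\alpha k\e^2)$. By Proposition~\ref{prop:weights}(i) and Taylor's formula, $\bar U^{k+1}-\mathcal M\bar U^k-\mathcal N(\bar U^k)$ is $\e^3$ times a smooth function of $(x,t,\e)$, so its norm is $\O(\e^3)$. As long as the errors $E^l=U^l-\bar U^l$, $l<k$, have norm at most $1$, Lemma~\ref{lem:nonlinear} gives
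\[
\|E^k\|_s\leq K\|E^0\|_s+KC\sum_{l<k}\big(\e^2\|E^l\|_s+\e^3\big).
\]
Gronwall's inequality yields $\|E^k\|_s\leq C'(\e+\|E^0\|_s)$. For large $n$ this is less than $1$, so the estimate holds for all $k\leq\tau\e^{-2}$ by induction.

Now suppose that $T$ is not stable. For each $r\geq1$ choose a root of unity $\zeta_r\neq\pm1$ and an integer $k_r$ with $\|M(\zeta_r)^{k_r}\|\geq r^2$. If $\zeta_r^n=1$, there is a real $U^0$, made of the modes $\zeta_r^{\pm i}$, with $\|U^0\|_s=1/r$ and $\|\mathcal M^{k_r}U^0\|_s\geq cr$. Here $c>0$ is independent of $r$ and $n$. For fixed $r$, Lemma~\ref{lem:nonlinear} gives $U^{k_r}=\mathcal M^{k_r}U^0+\O(\e^2)$. Use these data along a rapidly increasing sequence $n=n_r$, and zero data for the other $n$. This contradicts (ii) for $u=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:orbits}]
First let $T$ be centralized. By Lemma~\ref{lem:sample} and Theorem~\ref{thm:equiv}, the error in the fields is $\O(\e)$ in every norm $\|\cdot\|_s$. Hence, for each fixed $l$ and uniformly in $i$ and $k$,
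\begin{equation}\label{eq:approx}
\Delta^ly_j^k(i)=\e^{j+l}\big(\partial^lu_j(x,t)+\O(\e)\big).
\end{equation}
On such sequences a germ in $\A_w$ equals $\e^w$ times its symbol, up to $\O(\e^{w+1})$. Let $\Psi_i^k=(\e^{-l}\Delta^lV_i^k)_{l=0}^d$ be the frames of the normalized lifts, scaled as in Proposition~\ref{prop:weights}(ii) and so that $\Psi_0^0=\Psi(0,0)+\O(\e)$. That proposition and \eqref{eq:D} give
\[
\Psi_0^{k+1}=\big(I+\alpha\e^2\mathcal V(0,t)+\O(\e^3)\big)\Psi_0^k,\qquad
\Psi_{i+1}^k=\big(I+\e\,\mathcal U(x,t)+\O(\e^2)\big)\Psi_i^k .
\]
These are Euler schemes for the two linear equations \eqref{eq:lax}. Applying the first $\O(\e^{-2})$ times and then the second $\O(\e^{-1})$ times, we obtain $\Psi_i^k=\Psi(x,t)+\O(\e)$. The top row gives the statement about vertices.

In general, apply this to a centralized map $S^{-p}T^q$, which covers the values of $k$ divisible by $q$. Since $\Phi_j-y_j\in\A_{j+1}$ and $G-1\in\D_1$, each of the fewer than $q$ remaining steps preserves \eqref{eq:approx} and moves the vertices by $\O(\e)$.
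\end{proof}

\begin{remark}
Every smooth curve has a smooth evolution for some time. Indeed, by Lemma~\ref{lem:M0} the linear part of \eqref{eq:kdv} generates a group that is bounded in each norm $\|\cdot\|_s$, now taken over $\kappa\in\Z$. The nonlinear part is quadratic. The computation \eqref{eq:multi} with $r=2$ and $w=j+2$ bounds it by $C\|u\|_0\|u\|_s$, because the factor of lower frequency was estimated without using $s$. Picard iteration then gives a unique solution, on a time interval independent of $s$.
\end{remark}

\subsection{Dynamics: Divergence of unstable maps}

Let $\mathcal C$ be the space of curves with a given monodromy, with the $C^\infty$ topology. It is a Baire space. For $\gamma\in\mathcal C$, let $y^k$ denote the coordinates of the $k$th iterate of the inscribed $n$-gon. The formal limit predicts that $y^k=\O(n^{-2})$ for about $n^2$ steps.

\begin{theorem}\label{thm:diverge}
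Let $T$ be exponentially unstable. There is $\delta>0$, depending only on $T$, such that every curve in a residual subset of $\mathcal C$ has the following property: for infinitely many $n$ there is $k\leq(\log n)^2$ with $\max_i|y^k(i)|>\delta$.
\end{theorem}

In this subsection $\|y\|=\sum_\kappa|\hat y(\kappa)|$, where $|\cdot|$ is the $\ell^1$ norm on $\CC^d$. This is an algebra norm in each component. So on a ball of fixed radius, $\Phi(y)=\widehat My+\mathcal R(y)$ with
\begin{equation}\label{eq:R}
\|\mathcal R(y)-\mathcal R(y')\|\leq C(\|y\|+\|y'\|)\|y-y'\|,
\end{equation}
uniformly in $n$. The same holds for any submultiplicative weight on the frequencies. We first show that the instability of a fixed smooth curve takes more than logarithmic time to develop.

\begin{lemma}\label{lem:base}
Fix $\gamma\in\mathcal C$ and $\Lambda>0$. For large $n$ we have $\|y^k\|\leq\e$ for all $k\leq\Lambda\log n$.
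\end{lemma}

\begin{proof}
Put $\sigma=1/(4\Lambda)$. Since $\widehat M(1)$ is unipotent, there are a norm $|\cdot|_*$ on $\CC^d$ and a constant $c$ with $|\widehat M(e^{\I\xi})|_*\leq e^{\sigma+c|\xi|}$ for $|\xi|\leq\pi$. Let
\[
a_k=\sum_\kappa e^{c(\Lambda\log n-k)\e|\kappa|}\,|\hat y^k(\kappa)|_* .
\]
The weights are submultiplicative, so $a_{k+1}\leq e^\sigma a_k+Ca_k^2$ while $a_k$ is small. By concavity of the logarithm, $\e|\kappa|\log n\leq2\pi\log\langle\kappa\rangle$. The weight for $k=0$ is thus at most $\langle\kappa\rangle^{2\pi c\Lambda}$, and $a_0=\O(\e^2)$ by Lemma~\ref{lem:sample}. By induction, $a_k\leq e^{2\sigma k}a_0\leq\sqrt n\,a_0=\O(\e^{3/2})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:diverge}]
Fix $n_0$. Consider the curves for which, for some $n\geq n_0$ and $k\leq(\log n)^2$, the sequences $y^0,\dots,y^{k-1}$ lie in the open domain of $\Phi$ and $\max|y^k|>\delta$. They form an open set, and it suffices to show that this set is dense. So fix $\gamma\in\mathcal C$ and $r\geq d$. We will perturb $\gamma$ by $\O(1/n)$ in $C^r$.

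Let $\rho>1$ be the largest spectral radius of $\widehat M$ on the unit circle, attained at $\zeta_0\neq1$. By Schur triangularization, $\|\widehat M(\zeta)^k\|\leq C(1+k)^d\rho^k$ for all $\zeta$. Choose $\zeta=e^{\I\kappa\e}\neq\pm1$ within $2\e$ of $\zeta_0$. Then $\widehat M(\zeta)$ has a unit eigenvector $\mathbf e$ whose eigenvalue $\lambda$ satisfies $|\lambda|\geq\rho-\O(\e^{1/d})$. Let $A$, of degree at most $d$ and with bounded coefficients, correspond to $\mathbf e$ under Lemma~\ref{lem:bloch}. Put $\theta=n^{-r-1}$ and
\[
\widetilde\Gamma=\Gamma+2\theta\Re\big(e^{\I\kappa x}A(S)\Gamma\big),\qquad (S\Gamma)(x)=\Gamma(x+\e).
\]
For large $n$ this defines a curve in $\mathcal C$ at $C^r$-distance $\O(1/n)$ from $\gamma$.

Let $\tilde y^k$ be its orbit and $z^k=\tilde y^k-y^k$. The sequence $\tilde y^0$ is a fixed local analytic function of the coefficients of the perturbing operator and of the coefficients $b_j=\O(\e^2)$ in \eqref{eq:raw}. Linearizing this function at zero gives
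\[
z^0=\theta f+\O(\theta\e),\qquad f(i)=2\Re(\zeta^i\mathbf e).
\]

The rest is the usual passage from linear to nonlinear instability, cf.~\cite[Section~5.1]{Henry}. Let $k_*$ be the first integer with $\theta\rho^{k_*}\geq2\delta$. Then $k_*=\O(\log n)$, so Lemma~\ref{lem:base} applies, and $|\lambda|^k=(1-o(1))\rho^k$ for $k\leq k_*$. Suppose that $k\leq k_*$ and that $\|z^l\|\leq3\theta\rho^l$ for $l<k$. By \eqref{eq:R},
\begin{align*}
\|z^k-\theta\widehat M^kf\|&\leq\O(\e)(1+k)^d\theta\rho^k+C\sum_{l<k}(k-l)^d\rho^{k-l}(\e+\theta\rho^l)\,\theta\rho^l\\
&\leq\theta\rho^k\big(o(1)+C_1\theta\rho^k\big),
\end{align*}
where $C_1$ depends only on $T$. Choose $\delta$ so small that $2C_1\rho\delta\leq\frac14$ and \eqref{eq:R} holds on the ball of radius $7\rho\delta$. Since $\|\widehat M^kf\|=2|\lambda|^k$, we get $\|z^k\|\leq3\theta\rho^k$, and the induction continues up to $k_*$. At that step the $\kappa$th Fourier coefficient of $\tilde y^{k_*}$ has norm at least $(\frac34-o(1))\cdot2\delta>\delta$. Hence $\max|\tilde y^{k_*}|>\delta$.
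\end{proof}

\section{Stability of the long-diagonal maps}\label{sec:long}

We use the bi-diagonal description of the long-diagonal maps from~\cite{IK}:
\[
T(v)_i=\spn(v_{i+j}:j\in J_+)\cap\spn(v_{i+j}:j\in J_-).
\]
After shifting indices and possibly exchanging the progressions, we may assume
\[
J_+=\{0,m,\dots,pm\},\qquad J_-=\{b,b+m,\dots,b+qm\},
\]
where $p,q\geq1$, $p+q=d$, $b>0$, $\gcd(m,b)=1$ and $J_+\cap J_-=\emptyset$. Put $J=J_+\cup J_-$ and
\[
b'=b+(q-p)m,\qquad \nu=b/m,\qquad \nu'=b'/m .
\]

\begin{theorem}\label{thm:class}
The map $T$ is stable if \textup{(a)} $m=1$ and $b=p+1$, or \textup{(b)} $m=2$ and $b,|b'|\leq3$, or \textup{(c)} $d=2$ and $b=m\pm1$. In all other cases it is exponentially unstable.
\end{theorem}

We first reduce the theorem to a question about real roots, and then treat the two directions separately.

\subsection{The dispersion relation}

The vectors $V_j^\circ$, $j\in J$, satisfy a unique linear relation. Its coefficients are proportional to $1/\prod_{j'\neq j}(j-j')$, so they alternate in sign along $J$. Their generating polynomial $B(\mu)$ has a zero of order exactly $N$ at $\mu=1$. Comparing the ratios of successive coefficients in each progression, we find $B(\mu)=P(\mu^m)-\mu^bQ(\mu^m)$, where
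\[
P(w)=\sum_{l=0}^p\binom{q+\nu}l\binom{p-\nu}{p-l}w^l,\qquad
Q(w)=\sum_{l=0}^q\binom{p-\nu}l\binom{q+\nu}{q-l}w^l .
\]
Here $P(1)=Q(1)=\binom dp$, and $P/Q$ is the classical Pad\'e approximant to $w^\nu$ at $w=1$. The functional $W=P(S^m)V_0^\circ/P(1)$ has $W(1)=1$, so $T$ is of pentagram type. The formulas for the mean and variance of the hypergeometric distribution give
\begin{equation}\label{eq:ab}
\beta=\frac{mp(q+\nu)}d,\qquad \alpha=\frac{m^2pq\,(q+\nu)(p-\nu)}{2d^2(d-1)}\neq0 .
\end{equation}

Let $R(w)=w^\nu Q(w)/P(w)$. Then $w^{1-\nu}P^2R'$ is a polynomial of degree at most $d$ vanishing to order $d$ at $w=1$. Therefore
\begin{equation}\label{eq:wronski}
w^{1-\nu}P^2R'=\nu PQ+w(PQ'-P'Q)=\nu P(0)Q(0)(1-w)^d .
\end{equation}
In particular, the $d$ roots of $PQ$ are distinct.

For $\zeta=e^{\I\xi}$ with $0<\xi<2\pi$, put $\phi=m\xi/2$. Define a real polynomial in $r$ by
\begin{equation}\label{eq:theta}
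\Theta_\phi(r)=\Im\big[e^{\I\nu\phi}\,Q(re^{\I\phi})\,P(re^{-\I\phi})\big],\qquad r\in\R .
\end{equation}
We regard it as a binary form of degree $d$, and count $r=\infty$ as a real point. It is not identically zero: otherwise $(P(\zeta^mw),\zeta^bQ(\zeta^mw))$ would be a constant multiple of $(P(w),Q(w))$, which forces $\zeta^m=\zeta^b=1$.

For $r>0$ near $1$ and small $\phi$, $\Theta_\phi(r)$ is a positive multiple of $\Im R(re^{\I\phi})$. Hence $\phi^{-N}\Theta_\phi(1+\phi X)$ tends to a nonzero multiple of $\Im(X+\I)^N$ as $\phi\to0$. It follows that
\begin{equation}\label{eq:small}
\text{for small $\phi>0$, the polynomial $\Theta_\phi$ has $d$ distinct positive roots.}
\end{equation}

\begin{prop}\label{prop:roots}
If $\Theta_\phi$ has $d$ distinct real roots and $B(\zeta)\neq0$ for all $0<\xi<2\pi$, then $T$ is stable. If $\Theta_\phi$ has a non-real root for some such $\xi$, then $T$ is exponentially unstable.
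\end{prop}

\begin{proof}
We diagonalize $M(\zeta)$, assuming that $B(\zeta)\neq0$ and that $\Theta_\phi$ has distinct roots.

The perturbation in Lemma~\ref{lem:bloch} is annihilated to first order by $B(S)+\zeta^iC(S)$, where $C$ is supported on $J$, exactly when $C(\mu)\equiv-B(\zeta\mu)A(\mu)$ modulo $(\mu-1)^N$. Since $B(\zeta)\neq0$, this identifies the $A$ modulo constants with the $C$ modulo $B(\mu)$ and $B(\zeta\mu)$. Write $C=C_+(w)-\mu^bC_-(w)$ with $w=\mu^m$, and put
\[
K_\zeta(C)=\zeta^bQ(\zeta^mw)\,C_+(w)-P(\zeta^mw)\,C_-(w).
\]
As $P$ and $Q$ are coprime, $K_1$ maps onto the binary forms of degree $d$, with kernel spanned by $B$. It sends $B(\zeta\mu)$ to $-2\I e^{\I\nu\phi}\Theta_\phi(r)$, where $w=re^{-\I\phi}$. So the values of $K_1(C)$ at the $d$ roots of $\Theta_\phi$ are coordinates on the space of perturbations, locally continuous in $\zeta$.

We now use the refactorization of~\cite{Iz,IK}. If $(\mathsf B_++\mathsf B_-)V=0$, with difference operators $\mathsf B_\pm$ supported on $J_\pm$, then $\mathsf B_+V=-\mathsf B_-V$ is a lift of $T(v)$. Any operators $\mathsf B'_\pm$ with $\mathsf B'_+\mathsf B_-=\mathsf B'_-\mathsf B_+$ therefore satisfy $(\mathsf B'_++\mathsf B'_-)\mathsf B_+V=0$. To first order, this condition on $\mathsf B'=B(S)+\zeta^iC'(S)$ is $K_1(C')=K_\zeta(C)$. At a root $r$ of $\Theta_\phi$ we have
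\begin{equation}\label{eq:lambda}
\big(P(re^{\I\phi}),\ e^{2\I\nu\phi}Q(re^{\I\phi})\big)=\lambda(r)\,\big(P(re^{-\I\phi}),\ Q(re^{-\I\phi})\big)
\end{equation}
for some $\lambda(r)\neq0$, and then $K_\zeta(C)=\lambda(r)K_1(C)$ at this root. Thus $M(\zeta)$ is diagonal in our coordinates, with eigenvalues $\lambda(r)$. Conjugating \eqref{eq:lambda} gives
\begin{equation}\label{eq:sym}
\lambda(\bar r)=1/\overline{\lambda(r)} .
\end{equation}

Real roots give eigenvalues of modulus one, so the first claim follows from \eqref{eq:ab} and Lemma~\ref{lem:low}. If there is a non-real root, then there is one for an interval of $\xi$. By \eqref{eq:small}, analyticity and Lemma~\ref{lem:low}, we may choose $\xi$ in this interval so that our assumptions hold and the eigenvalues are distinct. Then $\lambda(r)\neq\lambda(\bar r)$, and by \eqref{eq:sym} one of the two has modulus greater than $1$.
\end{proof}

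\begin{example}
For $J_+=\{0,3\}$ and $J_-=\{1,4\}$ we may take $P=1+2w$ and $Q=2+w$. At $\zeta=-1$ the roots are $w=\pm1$, and the eigenvalues are $-\frac13$ and $-3$. So this map triples a small perturbation of period two at every step.
\end{example}

\subsection{The unstable cases}

In this subsection we assume that $\Theta_\phi$ has only real roots for all $0<\phi<m\pi$, and deduce that (a), (b) or (c) holds. The method is to count the roots that pass through $0$ and $\infty$. Let $h$ and $h'$ be the numbers of roots of $PQ$ in $(0,1)$ and in $(1,\infty)$. Let $\sigma$ and $\sigma'$ be the signs of
\[
c=\frac{N^2-1+\nu^2-\nu'^2}{2(\nu^2-1)},\qquad c'=\frac{N^2-1+\nu'^2-\nu^2}{2(\nu'^2-1)} .
\]
The denominators are nonzero because $J_+$ and $J_-$ are disjoint.

\begin{lemma}\label{lem:balance}
Under the above assumption,
\begin{equation}\label{eq:balance}
(m-2)d=\big[2(m-1)h-\sigma(b-1)\big]+\big[2(m-1)h'-\sigma'(|b'|-1)\big].
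\end{equation}
Moreover, if $m\geq2$, then all roots of $PQ$ are real.
\end{lemma}

\begin{proof}
For $0<\phi<\pi$ consider the form of degree $md$
\[
\Xi_\phi(r)=\Im\big[e^{\I b\phi}Q(re^{\I\phi})^mP(re^{-\I\phi})^m\big]
=\pm2^{m-1}\prod_{a=0}^{m-1}\Theta_{\phi+\pi a}\big((-1)^ar\big).
\]
The factorization holds because $\gcd(m,b)=1$. All roots of $\Xi_\phi$ are real; let $Z(\phi)$ of them be positive. As $\phi\to0$, the factor with $a\neq0$ tends to $\sin(\pi a\nu)\,PQ$. This proves the last claim and, with \eqref{eq:small}, gives $Z(0^+)=d+(m-1)(h+h')$. Since $\Xi_{\pi-\phi}(r)=\pm\Xi_\phi(-r)$, we have $Z(\pi^-)=md-Z(0^+)$. Thus
\begin{equation}\label{eq:Z}
Z(0^+)-Z(\pi^-)=2(m-1)(h+h')-(m-2)d .
\end{equation}

A root equals $0$ exactly at the $b-1$ values $\phi_0\in(0,\pi)$ with $\sin b\phi_0=0$. The formulas for $P$ and $Q$ give
\[
\frac{Q'(0)}{Q(0)}-\frac{P'(0)}{P(0)}=\frac{q(p-\nu)}{1+\nu}-\frac{p(q+\nu)}{1-\nu}=\nu c .
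\]
So the linear part of $\Xi$ at $(\phi_0,0)$ is a nonzero multiple of
\begin{equation}\label{eq:cross}
(\phi-\phi_0)+c\,r\sin\phi_0 .
\end{equation}
If $c=0$, the zero set is locally a graph $\phi-\phi_0\sim\mathrm{const}\cdot r^l$ with $l\geq2$, which produces non-real roots for some nearby $\phi$. Hence $c\neq0$, and $Z$ drops by $\sigma$ as $\phi$ passes $\phi_0$.

Reflecting $J$ replaces $r$ by $1/r$ and exchanges $|b|$ with $|b'|$. So there are likewise $|b'|-1$ passages through $\infty$, at each of which $Z$ drops by $\sigma'$. Comparing the total with \eqref{eq:Z} gives \eqref{eq:balance}.
\end{proof}

\begin{lemma}\label{lem:h}
We have $h,h'\leq1$. If $b<m$ then $h=0$, and if $|b'|<m$ then $h'=0$.
\end{lemma}

\begin{proof}
The polynomial $B$ has $N+1$ terms, so by Descartes' rule its only positive root is the $N$-fold root $1$. Thus $R\neq1$ on $(0,1)$, and by \eqref{eq:wronski} the map $R\colon(0,1)\to\RP^1\setminus\{1\}$ is strictly monotone. It starts from $R(0)=0$, so it has no zero and at most one pole. If $b<m$, then $0$ and $b$ are adjacent in $J$, and $P(0)Q(0)>0$ by the alternation of signs. As $P(1)Q(1)>0$, the number $h$ is even. The claims about $h'$ follow by reflection.
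\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:class}, unstable cases]
By Proposition~\ref{prop:roots}, it suffices to derive (a), (b) or (c) from the assumption of this subsection.

Let $m=1$. Then $b,b'\geq2$, and \eqref{eq:balance} reads $d=\sigma(b-1)+\sigma'(b'-1)$. Since $|b-b'|=|q-p|<d$, both signs are positive. So $b+b'=d+2$, that is, $b=p+1$.

Let $m\geq2$. We claim that $|\nu^2-\nu'^2|<N^2-1$. For $d=2$ this is clear, as $\nu=\nu'$. For $d\geq3$, Lemmas~\ref{lem:balance} and~\ref{lem:h} show that $PQ$ has at least $d-2>0$ negative roots. Two successive coefficients of $P$ have the same sign exactly when the corresponding gap of $J_+$ contains a point of $J_-$, and similarly for $Q$. By Descartes' rule, at least $d-2$ of the $d$ gaps are occupied in this way. In particular the two progressions overlap, and then the number of empty gaps is $\lfloor\nu\rfloor+\lfloor|\nu'|\rfloor$. Hence $\nu,|\nu'|<3$, and the claim follows from $N^2-1\geq15$.

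Consequently $\sigma$ is the sign of $b-m$. By Lemma~\ref{lem:h}, the first bracket in \eqref{eq:balance} equals $b-1$ if $b<m$, and is at most $2m-1-b$ if $b>m$. In both cases it is at most $m-2$, with equality only if $b=m\pm1$. The same holds for the second bracket, so $(m-2)d\leq2(m-2)$. Therefore $m=2$ or $d=2$, and both brackets equal $m-2$. This gives (b) or (c).
\end{proof}

\subsection{The stable cases}

We complete the proof of Theorem~\ref{thm:class} by checking the first hypothesis of Proposition~\ref{prop:roots} in each case. We rescale $B$ by a real constant when convenient.

\subsubsection{Case \textup{(a)}}
Here $B=(1-\mu)^N$ and $0<\phi<\pi$. By \eqref{eq:small} and continuity, it is enough to show that $\Theta_\phi$ never has a multiple real root. Since $\nu=p+1$ and $\nu'=q+1$ are at most $d$, we have $c,c'\neq0$, so roots at $0$ and $\infty$ are simple by \eqref{eq:cross}. Since $\Theta_{\pi-\phi}(r)=\pm\Theta_\phi(-r)$, it remains to consider $r>0$.

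Let $H=R/(R-1)$. This real rational function has its only pole at $1$, and $H(0)=0$, $H(\infty)=1$. For $\mu=re^{\I\phi}$ we have $\Im H(\mu)=-r^\nu\Theta_\phi(r)/|B(\mu)|^2$. A multiple root would thus be a point of the upper half-plane where both $H$ and $\mu H'$ are real. By \eqref{eq:wronski},
\[
\mu H'(\mu)=\mathrm{const}\cdot\mu^{p+1}(1-\mu)^{-N-1}.
\]
Use the coordinates $\phi=\arg\mu$ and $\psi=-\arg(1-\mu)$. They range over the triangle $\phi,\psi>0$, $\phi+\psi<\pi$, and $|\mu|=\sin\psi/\sin(\phi+\psi)$. The function $\mu H'$ is real on the segments $(p+1)\phi+(N+1)\psi\in\pi\Z$. Along such a segment $d\Im H=\mu H'\,d\phi$, so $\Im H$ is strictly monotone. As $\phi$ increases, the segment ends on the side $\psi=0$, on the side $\phi+\psi=\pi$, or at their common vertex. There $\mu$ tends to $0$, to $\infty$, or to a negative number, and in each case $\Im H\to0$. Hence $\Im H\neq0$ on the open segment, as required.

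\subsubsection{Case \textup{(b)}}
Here $J$ is an interval of integers from which the second element, the second-to-last element, or both may be missing. Accordingly $B=(1-\mu)^NE(\mu)$, where
\[
E\in\{1,\ \ 1+N\mu,\ \ N+\mu,\ \ 1+N\mu+\mu^2\}.
\]
The roots of $E$ are negative and different from $-1$, so $B(\zeta)\neq0$. It suffices to find $d-1$ disjoint open intervals across each of which $\Theta_\phi$ changes sign. Indeed, each then contains exactly one root, which is simple, and the last root is real.

For $r>0$ put $\mu=\sqrt r\,e^{\I\phi/2}$, a point of the upper half-plane. Then
\[
2r^\nu\Theta_\phi(r)=\Im\big[B(-\mu)\overline{B(\mu)}\big].
\]
For $t>0$, the argument of $(1+t\mu)/(1-t\mu)$ goes from $0$ to $\pi$ as $r$ goes from $0$ to $\infty$. So the argument of $B(-\mu)/B(\mu)$ goes from $0$ to $(N-\deg E)\pi$. We obtain points $0<r_0<\dots<r_{d-\deg E}$ such that $\Theta_\phi(r_l)$ has sign $(-1)^l$. This is enough if $\deg E\leq1$.

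If $\deg E=2$, then $b=3$. Put $\mu=\I e^{\I\phi/2}$ and $s=\sin(\phi/2)\in(0,1]$. From \eqref{eq:theta},
\[
4\Theta_\phi(-1)=|B(-\mu)|^2-|B(\mu)|^2=(2-2s)^N(N+2s)^2-(2+2s)^N(N-2s)^2 .
\]
This is negative, because $N\artanh s>2\artanh(2s/N)$. So $(-1,r_0)$ is the missing interval.

\subsubsection{Case \textup{(c)}}
We may take $P=1+tw$ and $Q=t+w$, where $t=(m+b)/(m-b)$ is an odd integer with $|t|\geq3$. Put $\psi=(m-b)\xi/4$, so that $0<|\psi|<\pi/2$. Then
\[
\Theta_\phi(r)=t(1+r^2)\sin\big((t-1)\psi\big)+r\big(\sin2t\psi-t^2\sin2\psi\big),
\]
and its discriminant is
\[
4\,(t^2\sin^2\psi-\sin^2t\psi)(t^2\cos^2\psi-\cos^2t\psi).
\]
We have $|\sin tx|<|t||\sin x|$ whenever $\sin x\neq0$. Taking $x=\psi$ and $x=\pi/2-\psi$, and using that $t$ is odd, we see that the discriminant is positive. Taking $x=2\psi$ shows that $|B(\zeta)|=2|\sin2t\psi-t\sin2\psi|\neq0$. This completes the proof of Theorem~\ref{thm:class}.\qed

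\begin{cor}\label{cor:inverse}
The inverse of a long-diagonal map is stable in cases \textup{(a)--(c)} and exponentially unstable otherwise. In particular, the dented maps are stable in every dimension.
\end{cor}

\begin{proof}
A long-diagonal map has the form $T_{I,J}$~\cite{IK}, and the inverse of such a map has the same form up to a shift~\cite{KS16}. By Example~\ref{ex:chi} the inverse is of pentagram type, and its amplification matrix is $M^{-1}$. By \eqref{eq:sym} and continuity, the spectrum of $M(\zeta)$ is symmetric about the unit circle. So $M$ and $M^{-1}$ have the same spectral radius, and $|\det M|=1$. If the powers of $M$ are bounded, then so are those of $M^{-1}$, by Cramer's rule.
\end{proof}

\section{Further examples}\label{sec:examples}

The criterion is easy to apply outside the integrable family. In this section we regard the polynomial $A$ of Lemma~\ref{lem:bloch} as a differential operator $a_1\partial+\dots+a_d\partial^d$ on $\Pi$.

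\begin{example}[The projective heat map]
This map~\cite{Sheat} intersects the edge $v_iv_{i+1}$ of a plane polygon with the line through $v_{i-1}v_{i+1}\cap v_iv_{i+2}$ and $v_{i-1}v_i\cap v_{i+1}v_{i+2}$. Here $W=\frac12(V_0^\circ+V_1^\circ)$, so $\beta=\frac12$ and $\alpha=\frac18$. With $c=\cos(\xi/2)$ and $s=\sin(\xi/2)$, linearizing the construction gives the following matrix acting on $(a_1,a_2)$:
\[
e^{\I\xi/2}\begin{pmatrix}c(1+s^2)&\frac23\I s^3\\[2pt]\frac12\I s&c\end{pmatrix}.
\]
Without the scalar factor, its trace is $c(2+s^2)$ and its determinant is $1-\frac23s^4$. For $s\neq0$ we have $0<\det<1$ and
\[
(1+\det)^2-\operatorname{tr}^2=\tfrac13s^4+s^6+\tfrac49s^8>0,
\]
so both eigenvalues lie inside the unit circle. By Lemma~\ref{lem:low} the map is stable. Thus, although it damps every nonconstant mode, it follows the Boussinesq flow on the time scale $n^2$.
\end{example}

For a $\chi$-pentagram map, write $W=\sum_{j\in I}w_j^IV_j^\circ$ for each $I\in\chi$. Pairing the perturbed intersection point with a polynomial that vanishes on $I$ shows that the linearization $A\mapsto A'$ is determined by
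\begin{equation}\label{eq:chi}
W(A'f)=\sum_{j\in I}w_j^I\,\zeta^j\,(Af)(j)\qquad\text{for all $I\in\chi$ and all $f\in\Pi$ vanishing on $I$.}
\end{equation}

\begin{example}[A discretization of the $(3,4)$-KdV equation]
The configuration
\[
\chi=\{\{5,-2,3\},\ \{-5,2,3\},\ \{-5,-1,-6\}\}
\]
has the $(3,4)$-KdV equation as its formal limit; see~\cite[Theorem~4.6]{MB} and~\cite[Section~5.1]{NS}. Here $W(f)=f(0)-5f'''(0)$. Each triple has one even element, with weight $w_j^I=\frac37,\frac{15}7,1$ respectively. In the basis $\partial,\partial^2/2,\partial^3/6$, formula \eqref{eq:chi} at $\zeta=-1$ gives the matrix
\[
-I+2\begin{pmatrix}-1&-6&1\\-19&0&1\\41&12&1\end{pmatrix}^{-1}
\operatorname{diag}\big(\tfrac37,\tfrac{15}7,1\big)
\begin{pmatrix}35&-12&1\\-7&6&1\\5&-6&1\end{pmatrix}.
\]
Its trace is $26/7>3$. So the map is exponentially unstable, and Theorem~\ref{thm:diverge} applies.
\end{example}

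\begin{remark}
Two questions are not addressed here. First, when $\alpha=0$, Theorem~\ref{thm:orbits} says only that a stable map leaves the curve at rest, apart from the drift, on the time scale $n^2$. Convergence to a higher KdV flow takes place on a longer scale, for which Lemma~\ref{lem:nonlinear} is not sufficient. Second, a map could fail to be stable without being exponentially unstable. Theorem~\ref{thm:equiv} covers this borderline case, but does not decide whether exactly inscribed polygons converge. By Theorem~\ref{thm:class}, the case does not occur among the long-diagonal maps.
\end{remark}

\end{document}
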